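\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem*{keyremark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rk}{rk}
\newcommand{\K}{\mathrm{K}_0}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
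\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\salg}{\sigma_{\mathrm{alg}}}

\begin{document}

\title[Signatures and non-commutative crepant resolutions]
{Signatures and non-commutative\\ crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The variety of skew-symmetric $n\times n$ matrices of bounded rank is known to have a non-commutative crepant resolution when $n$ is odd. I show that it has none, twisted or not, when $n$ is even and the variety is singular. This decides the existence problem for all Gorenstein determinantal varieties of generic, symmetric and skew-symmetric matrices. The result follows from a topological obstruction: if the cone over a Fano manifold has even Gorenstein parameter and a non-commutative crepant resolution, then the manifold has signature zero. I also give applications to cones over Grassmannians.
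\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Van den Bergh introduced non-commutative crepant resolutions, or NCCRs, as algebraic counterparts of crepant resolutions of Gorenstein singularities~\cite{VdB}. The determinantal varieties of classical invariant theory are a basic test case. For square matrices of bounded rank, an NCCR was constructed by Buchweitz, Leuschke, and Van den Bergh~\cite{BLV}. \v{S}penko and Van den Bergh constructed NCCRs for symmetric matrices in all the Gorenstein cases, and for skew-symmetric matrices of odd size~\cite{SV}. This leaves one family, the Pfaffian varieties of even size. These have natural non-commutative resolutions, which appear in homological projective duality, but those resolutions are not NCCRs~\cite{Kuz,SV,RS}.

The main result here, Theorem~\ref{key pfaffian}, is that the singular members of this family have no NCCR at all. It is deduced from an obstruction for cones over Fano manifolds, Theorem~\ref{key signature}. Two small cases are worked out in Section~\ref{section simple}, and the applications are collected in Section~\ref{section examples}.

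\subsection{Discussion}

I first describe the argument. Precise statements follow in Section~\ref{section results}.

\subsubsection*{A symmetric form}
Let $Y$ be a Fano manifold of even dimension, with $\omega_Y\cong L^{-a}$ for an ample line bundle $L$ and an even integer $a$. By Serre duality the form
\begin{equation}\label{equation form}
B(F,F')=\chi\big(F,\,F'\otimes L^{-a/2}\big)
\end{equation}
on the Grothendieck group $\K(Y)$ is symmetric. Up to sign, its signature is that of the intersection form on algebraic cycles of middle dimension.

\subsubsection*{Windows}
An NCCR of the cone over $(Y,L)$ can be graded, and then gives bundles $E_1,\dots,E_N$ on $Y$ whose twists by powers of $L$ span $\K(Y)$. Suppose for a moment that the NCCR has no elements of negative degree. Then the twists $E_i\otimes L^j$ in a window of width $a$ form a basis, and each half of the window is isotropic for $B$. So the signature vanishes.

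\subsubsection*{Two decompositions}
The definition of an NCCR gives no bound on the ranks of the $E_i$, and does not exclude maps of negative degree between them. In the presence of such maps both assertions about the window may fail. I therefore place $B$ inside a larger quadratic space, and decompose that space in two ways. The first decomposition is into two isotropic subspaces. The second is into a copy of $B$ and, orthogonal to it, two other isotropic subspaces. Comparing them shows that $B$ has signature zero in general.

\subsection{Results}\label{section results}

For $2\le 2r\le n-2$, let $\mathrm{Pf}_{2r,n}$ be the coordinate ring of the variety of complex skew-symmetric $n\times n$ matrices of rank at most~$2r$. These are exactly the cases in which the variety is singular.

\begin{keytheorem}[Theorem~\ref{theorem pfaffian}]\label{key pfaffian}
The following are equivalent.
\begin{enumerate}
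\item The ring $\mathrm{Pf}_{2r,n}$ has an NCCR.
\item The ring $\mathrm{Pf}_{2r,n}$ has a twisted NCCR.
\item The integer $n$ is odd.
\end{enumerate}
\end{keytheorem}

Existence for odd $n$ is the theorem of \v{S}penko--Van den Bergh. For $n=2r+2$ the variety is a hypersurface, and non-existence of an NCCR follows from work of Dao on complete intersections~\cite{Dao}. The obstruction which treats every even $n$ is as follows.

\begin{keytheorem}[Corollary~\ref{corollary topological}]\label{key signature}
Let $Y$ be a smooth complex projective variety of dimension $d\ge2$, with $\omega_Y\cong L^{-a}$ for $L$ ample and $a>0$. Assume that:
\begin{enumerate}
\item[(i)] the integers $a$ and $d$ are even; and
\item[(ii)] the completion of $\bigoplus_{j\ge0}H^0(Y,L^j)$ at the vertex has an NCCR.
\end{enumerate}
Then the intersection form on $H^d(Y,\RR)$ has signature zero.
\end{keytheorem}

\begin{keyremark}
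By Iyama~\cite{Iyama}, a $d$-cluster tilting Cohen--Macaulay module over this complete ring yields an NCCR. Theorem~\ref{key signature} thus obstructs such modules too.
\end{keyremark}

Write $R_{k,n}$ for the Pl\"ucker coordinate ring of the complex Grassmannian $\Gr(k,n)$. Doyle constructed an NCCR of $R_{k,n}$ when $k$ and $n$ are coprime~\cite{Doyle}. In the converse direction I prove the following.

\begin{keytheorem}\label{key grassmannian}
Let $2\le k\le n-2$.
\begin{enumerate}
\item \emph{(Example~\ref{example grassmannian})} If $\gcd(k,n)$ is even, then $R_{k,n}$ has no NCCR, twisted or not.
\item \emph{(Theorem~\ref{theorem coprime})} The ring $R_{k,n}$ has a non-negatively graded NCCR if and only if $\gcd(k,n)=1$.
\end{enumerate}
\end{keytheorem}

\begin{keyremark}
This falls short of a full classification for Grassmannians. When $\gcd(k,n)$ is odd and greater than~$1$, I have not excluded NCCRs all of whose gradings involve negative degrees. Theorems~\ref{key pfaffian} and~\ref{key signature} need no such restriction.
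\end{keyremark}

\subsection{Stringy invariants}

De Deyn asked whether the existence of an NCCR forces the stringy $E$-function to be a polynomial~\cite{DeDeyn}. The stringy $E$-functions of Pfaffian varieties are studied by Borisov and Libgober~\cite{BL}. The cone over $(Y,L)$ is resolved by the total space of $L^{-1}$, with discrepancy $a-1$, and so
\[
E_{\mathrm{st}}=E(Y;u,v)\,\frac{q^a(q-1)}{q^a-1},\qquad q=uv .
\]
Corollary~\ref{corollary topological} shows that, if an NCCR exists, then this is a function of $q$ alone with no pole at $q=-1$. This answers a part of the question for such cones.

\subsection{Related work}

Dao's obstructions for hypersurfaces use Hochster's theta pairing~\cite{Dao}, which Moore, Piepmeyer, Spiroff, and Walker related to the Hodge--Riemann relations~\cite{MPSW}. That pairing comes from the periodicity of resolutions over a hypersurface, whereas the form~\eqref{equation form} needs no condition on the equations of the cone.

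The window of width $a$ attached to a non-negatively graded algebra is familiar from Minamoto--Mori~\cite{MM}, and from Kuznetsov's construction of crepant categorical resolutions out of rectangular Lefschetz decompositions~\cite{Kuz}. Proposition~\ref{proposition count} is its numerical shadow. The linear algebra in Lemma~\ref{lemma signature} is a version of the vanishing of the signature of a boundary, for pairings of the kind which arise from infinite cyclic coverings~\cite{Milnor}. I give a direct proof of it.

\section{Simple cases}\label{section simple}

This section is expository, and is not used in the proofs.

\subsection{Example: the conifold}

Take $Y=\mathbb{P}^1\times\mathbb{P}^1$ and $L=\cO(1,1)$, so that $a=2$. The cone has an NCCR given by the bundles $\cO$ and $\cO(1,0)$. The values of $B$ on this pair are Euler characteristics of
\[
\cO(-1,-1),\qquad \cO(0,-1),\qquad \cO(-2,-1),
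\]
all of which are acyclic. The two bundles therefore span an isotropic plane in the $4$-dimensional space $\K(Y)_\RR$. This agrees with the vanishing of the signature of a quadric surface.

\subsection{Example: $6\times6$ matrices of rank two}

Take $Y=\Gr(2,6)$ with its Pl\"ucker polarization, so that $d=8$ and $a=6$. The coordinate ring of the cone is $\mathrm{Pf}_{2,6}$. The middle cohomology has a basis of Schubert classes
\[
\sigma_{4,0},\qquad\sigma_{3,1},\qquad\sigma_{2,2},
\]
each of which is its own Poincar\'e dual. The signature is therefore~$3$, and Theorem~\ref{key signature} says that there is no NCCR.

\section{Background}

\subsection{Non-commutative crepant resolutions}

Modules are finitely generated throughout.

\begin{definition}[\cite{VdB,SV}]
Let $S$ be a normal Gorenstein domain. An \emph{NCCR} of $S$ is an algebra $\Lambda=\End_S(M)$, for $M\neq0$ a reflexive $S$-module, such that:
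\begin{enumerate}
\item[(a)] $\Lambda$ is a maximal Cohen--Macaulay $S$-module; and
\item[(b)] $\Lambda$ has finite global dimension.
\end{enumerate}
A \emph{twisted NCCR} is a non-zero module-finite $S$-algebra which is Azumaya in codimension one and satisfies \emph{(a)} and \emph{(b)}.
\end{definition}

For the excellent rings considered here, an NCCR remains one after localization at a prime, and after completion. I will use the following two results.

\begin{theorem}[{\cite[Theorem~4.4]{AG}}]\label{theorem AG}
If $M$ is a reflexive module over a regular local ring, and $\End(M)$ is free, then $M$ is free.
\end{theorem}

\begin{theorem}[{\cite[Proposition~6.1]{KMV}}]\label{theorem KMV}
Let $R=\FF\oplus R_1\oplus R_2\oplus\cdots$ be a noetherian graded algebra over an algebraically closed field $\FF$ of characteristic zero, with completion $\widehat R$ at $R_{>0}$. An $\widehat R$-module $M'$ with $\Ext^1_{\widehat R}(M',M')=0$ is the completion of a graded $R$-module.
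\end{theorem}

\subsection{Cones}

This subsection extracts numerical data from an NCCR of a cone.

\begin{setup}\label{setup}
Let $\FF$ be an algebraically closed field of characteristic zero. Take a smooth projective variety $Y$ over $\FF$ of dimension $d\ge2$, and an ample line bundle $L$ with $\omega_Y\cong L^{-a}$ for an integer $a>0$. Put
\[
R=\bigoplus_{j\ge0}H^0(Y,L^j),\qquad \fm=R_{>0},
\]
and write $\widehat R$ for the completion at $\fm$.
\end{setup}

By Kodaira vanishing, $R$ is a normal Gorenstein domain of dimension $d+1$. The complement of $\fm$ in $\Spec R$ is a $\Gm$-torsor over $Y$. In particular it is smooth, and graded $R$-modules modulo those of finite length are the same as coherent sheaves on $Y$.

By a \emph{graded NCCR} I mean an algebra $\Lambda=\End_R(M)$, for $M$ a graded reflexive $R$-module, whose completion is an NCCR of $\widehat R$. It is \emph{non-negatively graded} if $\Lambda_j=0$ for $j<0$.

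\begin{proposition}\label{proposition graded}
In Setup~\ref{setup}, every NCCR of $\widehat R$ is the completion of a graded NCCR. If $\Lambda=\End_R(M)$ is a graded NCCR, then:
\begin{enumerate}
\item the sheaf on $Y$ associated to $M$ is a vector bundle;
\item every graded $\Lambda$-module has a finite graded projective resolution.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda'=\End(M')$ be an NCCR of $\widehat R$. The punctured spectrum $U$ of $\widehat R$ is regular, so $\Lambda'$ is locally free on $U$. By Theorem~\ref{theorem AG}, so is~$M'$. Since $\Lambda'$ has depth $d+1\ge3$, we get
\[
\Ext^1_U(M'|_U,M'|_U)=H^1(U,\Lambda')=H^2_\fm(\Lambda')=0.
\]
Any self-extension of $M'$ therefore splits over $U$. Its terms have depth at least two, so they equal their modules of sections over $U$, and the splitting extends. Theorem~\ref{theorem KMV} now gives a graded module $M$ with completion $M'$. Completion is exact and faithful on graded modules and commutes with $\Hom$, so $M$ is reflexive and $\End_R(M)$ has completion~$\Lambda'$.

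(1) The non-free locus of $M$ is a closed cone in $\Spec R$. By the above, it has no point other than $\fm$ in $\Spec R_\fm$, and so it is contained in $\{\fm\}$.

(2) Let $\Omega^g$ be the $g$-th graded syzygy of a graded $\Lambda$-module, where $g$ is the global dimension of the completion of $\Lambda$. The graded $R$-module $\Ext^1_\Lambda(\Omega^g,\Omega^{g+1})$ has zero completion. It is therefore zero, and $\Omega^g$ is projective.
\end{proof}

Fix a graded NCCR. Discarding repeated summands, we may assume that
\[
M=M_1\oplus\dots\oplus M_N,
\]
where the $M_i$ are indecomposable and pairwise non-isomorphic up to shift of grading. This changes $\Lambda$ by a graded Morita equivalence, and preserves non-negativity. Let $E_i$ be the bundle on $Y$ associated to $M_i$. Define the \emph{Hilbert matrix} $H(t)$, with entries in $\ZZ(\!(t)\!)$, by
\[
H_{il}(t)=\sum_j h_{il}(j)\,t^j,\qquad h_{il}(j)=\dim\Hom_R(M_i,M_l)_j .
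\]
For a matrix $A(t)$, write $A^*(t)$ for the transpose of $A(t^{-1})$.

\begin{proposition}\label{proposition hilbert}
With this notation, the following hold.
\begin{enumerate}
\item\label{hilbert inverse} The matrix $H$ has an inverse $P$ with entries in $\ZZ[t^{\pm1}]$.
\item\label{hilbert presentation} There is an exact sequence
\[
\ZZ[t^{\pm1}]^N\xrightarrow{\ P\ }\ZZ[t^{\pm1}]^N\xrightarrow{\ c\ }\K(Y)\longrightarrow0,
\qquad c(t^je_i)=[E_i\otimes L^{-j}].
\]
\item\label{hilbert euler} For all integers $j$,
\[
\chi(E_i,E_l\otimes L^j)=h_{il}(j)+(-1)^d\,h_{li}(-a-j).
\]
\item\label{hilbert duality} We have $P^*=(-1)^{d+1}\,t^{-a}P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{hilbert inverse}) The indecomposable graded projective right $\Lambda$-modules are the shifts $\Pi_i(j)$ of $\Pi_i=\Hom_R(M,M_i)$, and these are pairwise non-isomorphic. We have $\Hom_\Lambda(\Pi_i,\Pi_l)=\Hom_R(M_i,M_l)$. Let $S_l$ be the simple top of $\Pi_l$, and choose a finite graded projective resolution of it. Let the coefficient of $t^j$ in $P_{il}$ be the alternating sum of the multiplicities of $\Pi_i(-j)$ in this resolution. The graded space $\Hom_\Lambda(\Pi_i,S_l)$ is $\FF$ in degree zero if $i=l$, and vanishes otherwise. Applying $\Hom_\Lambda(\Pi_i,-)$ to the resolution therefore gives $HP=1$.

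(\ref{hilbert presentation}) Put $E=\bigoplus E_i$. The quotient of the category of graded $\Lambda$-modules by those of finite length is the category of coherent $\mathcal{E}nd(E)$-modules. Since $E$ is a non-zero bundle, this is equivalent to the category of coherent sheaves on $Y$, with $\Pi_i(j)$ corresponding to $E_i\otimes L^j$. The Grothendieck group of graded $\Lambda$-modules is free on the $\Pi_i(j)$, and that of the finite length modules is free on the $S_i(j)$. The sequence is then the localization sequence for Grothendieck groups.

(\ref{hilbert euler}) The module $\Hom_R(M_i,M_l)$ is a summand of $\Lambda$, so has depth $d+1$ at $\fm$. Hence the bundle $E_i^\vee\otimes E_l\otimes L^j$ has no cohomology in degrees $1,\dots,d-1$, and its space of sections has dimension $h_{il}(j)$. By Serre duality its top cohomology has dimension $h_{li}(-a-j)$.

(\ref{hilbert duality}) By (\ref{hilbert euler}), the coefficients of the two-sided series $H+(-1)^dt^{-a}H^*$ are polynomials in $j$ of degree at most $d$. This series is therefore killed by $(1-t)^{d+1}$. It follows that $H=(-1)^{d+1}t^{-a}H^*$ as matrices of rational functions, and we take inverses.
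\end{proof}

\subsection{Signatures}\label{section signatures}

A symmetric bilinear form on a real vector space, possibly of infinite dimension, has \emph{finite rank} if its radical has finite codimension. Its signature is then defined on the quotient by the radical. Pullback along a surjective linear map preserves the signature, which gives two rules.
\begin{enumerate}
\item[(S1)] If the space is the sum of two mutually orthogonal subspaces, then its signature is the sum of their signatures.
\item[(S2)] If the space is the sum of two isotropic subspaces, then its signature is zero.
\end{enumerate}
In both cases we may pull back to the direct sum. There (S1) is clear, and (S2) holds because $(x,y)\mapsto(x,-y)$ reverses the sign of the form.

Write $\mathrm{N}^p(Y)$ for the real vector space of codimension $p$ cycles modulo numerical equivalence.

\begin{definition}
For $Y$ of even dimension $d$, the \emph{algebraic signature} $\salg(Y)$ is the signature of the intersection form on $\mathrm{N}^{d/2}(Y)$.
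\end{definition}

\begin{proposition}\label{proposition HRR}
In Setup~\ref{setup}, with $a$ and $d$ even, the form $B$ of~\eqref{equation form} on $\K(Y)_\RR$ has finite rank, and signature $(-1)^{d/2}\salg(Y)$.
\end{proposition}

\begin{proof}
Let $x\mapsto x^\vee$ act on $\mathrm{N}^p(Y)$ by $(-1)^p$. The class
\[
\widehat A=\operatorname{ch}(L^{-a/2})\operatorname{td}(Y)=e^{-c_1(Y)/2}\operatorname{td}(Y)
\]
has components in even codimension only, so its square root is fixed by this involution. Put $v(F)=\operatorname{ch}(F)\widehat A^{1/2}$. Then $v$ maps $\K(Y)_\RR$ onto $\mathrm{N}^*(Y)$, and Riemann--Roch gives
\[
B(F,F')=\int_Y v(F)^\vee\, v(F').
\]
For the form $\int x^\vee y$, the subspaces $\mathrm{N}^{<d/2}$ and $\mathrm{N}^{>d/2}$ are isotropic, and both are orthogonal to $\mathrm{N}^{d/2}$. The claim follows from (S1) and~(S2).
\end{proof}

\section{The obstruction}

In this section I prove Theorem~\ref{key signature}. The statement over a general field $\FF$ comes first, as it is the one needed for Pfaffian varieties.

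\begin{theorem}\label{theorem signature}
In Setup~\ref{setup}, assume that:
\begin{enumerate}
\item[(i)] the integers $a$ and $d$ are even; and
\item[(ii)] the ring $\widehat R$ has an NCCR.
\end{enumerate}
Then $\salg(Y)=0$.
\end{theorem}

\begin{remark}
The parity of $a$ matters. The plane $\mathbb{P}^2$ has signature~$1$, while its cone for $L=\cO(1)$, with $a=3$, is smooth.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem signature}]
By Proposition~\ref{proposition graded} there is a graded NCCR. Take $H$ and $P$ as in Proposition~\ref{proposition hilbert}, and put
\[
Q=t^{-a/2}P,\qquad G_+=t^{a/2}H,\qquad G_-=-G_+^* .
\]
Then $Q$ is a matrix of Laurent polynomials. It satisfies $Q^*=-Q$ by Proposition~\ref{proposition hilbert}(\ref{hilbert duality}), since $d$ is even. The matrix $G_+$ is the inverse of $Q$ over $\RR(\!(t)\!)$. Applying $*$, we see that $G_-$ is the inverse of $Q$ over~$\RR(\!(t^{-1})\!)$.

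The coefficient of $t^j$ in the $(i,l)$ entry of $G_+-G_-$ is
\[
h_{il}(j-a/2)+h_{li}(-j-a/2)=\chi(E_i,E_l\otimes L^{j-a/2}),
\]
by Proposition~\ref{proposition hilbert}(\ref{hilbert euler}). For series $u=\sum u_jt^j$ and $v=\sum v_jt^j$ with coefficients in $\RR^N$, write
\[
\langle u,v\rangle=\sum_j u_j\cdot v_j
\]
whenever only finitely many terms are non-zero. Checking on the basis vectors $t^je_i$, we obtain
\[
B\big(c(x),c(y)\big)=\big\langle x,(G_+-G_-)\,y\big\rangle
\qquad\text{for } x,y\in\RR[t^{\pm1}]^N .
\]
The map $c$ is surjective, so Lemma~\ref{lemma signature} below shows that $B$ has signature zero. We conclude by Proposition~\ref{proposition HRR}.
\end{proof}

\begin{lemma}\label{lemma signature}
Let $Q$ be an $N\times N$ matrix over $\RR[t^{\pm1}]$ with $Q^*=-Q$ and $\det Q\ne0$. Let $G_\pm$ be its inverse over $\RR(\!(t^{\pm1})\!)$, and put $G=G_+-G_-$. Then
\[
b(x,y)=\langle x,Gy\rangle
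\]
is a symmetric form on $\RR[t^{\pm1}]^N$, of finite rank and signature zero.
\end{lemma}

\begin{proof}
Let $\cS$ be the space of all two-sided series $u=\sum_{j\in\ZZ}u_jt^j$ with $u_j\in\RR^N$. The matrix $Q$ acts on $\cS$. Write $u=u_++u_-$, where $u_+$ consists of the terms with $j\ge0$. We have
\begin{equation}\label{equation skew}
\langle Qu,v\rangle=-\langle u,Qv\rangle
\end{equation}
if one of $u,v$ has finite support, and also if one support is bounded below and the other bounded above. Indeed, in these cases all the sums involved are finite.

Define an operator $\Theta$ on $\cS$ by the three equal expressions
\begin{equation}\label{equation theta}
\begin{aligned}
\Theta u&=Q(u_+)-(Qu)_+\\
&=(Qu)_--Q(u_-)\\
&=\big(Q(u_+)\big)_--\big(Q(u_-)\big)_+ .
\end{aligned}
\end{equation}
By the last of these, $\Theta u$ is supported in a fixed finite window of degrees around~$0$. We may therefore put $w(u,v)=\langle\Theta u,v\rangle$, and this form has finite rank. Using~\eqref{equation skew}, we find
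\[
w(u,v)=\langle Q(u_+),v_-\rangle+\langle u_-,Q(v_+)\rangle .
\]
Thus $w$ is symmetric. Moreover the subspaces $\{u=u_+\}$ and $\{u=u_-\}$ are isotropic, so by~(S2)
\begin{equation}\label{equation first}
\sign(w)=0 .
\end{equation}

For the second decomposition, take the subspaces
\begin{align*}
Z&=\{\,u : Qu=0\,\},\\
I_+&=\{\,u : (Qu)_+=0,\text{ and } u_j=0\text{ for }j\gg0\,\},\\
I_-&=\{\,u : (Qu)_-=0,\text{ and } u_j=0\text{ for }j\ll0\,\}.
\end{align*}
They span $\cS$. To see this, given $u$, put
\[
u'=G_-\cdot(Qu)_-\qquad\text{and}\qquad u''=G_+\cdot(Qu)_+ .
\]
Then $u'\in I_+$ and $u''\in I_-$, while $u-u'-u''\in Z$.

Suppose that $u\in I_+$ and $v\in I_++Z$. Then $u_+$ has finite support and $(Qv)_+=0$. The first line of~\eqref{equation theta} gives
\[
w(u,v)=\langle Q(u_+),v\rangle=-\langle u_+,Qv\rangle=0 .
\]
In the same way, the second line shows that $I_-$ is orthogonal to $I_-+Z$. So $I_++I_-$ is a sum of two isotropic subspaces, and is orthogonal to $Z$. From (S1), (S2), and~\eqref{equation first} we deduce that
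\[
\sign(w|_Z)=0 .
\]

It remains to show that $b$ is the pullback of $w|_Z$ along a surjection. As $QG=0$, multiplication by $G$ maps $\RR[t^{\pm1}]^N$ to $Z$. Conversely, take $u\in Z$ and put $x=Q(u_+)=-Q(u_-)$. The support of $x$ is bounded on both sides, and $G_+x=u_+$ and $G_-x=-u_-$. Hence $Gx=u$, and the map is surjective.

Finally, take any $x,y\in\RR[t^{\pm1}]^N$, and put $u=Gx$ and $v=Gy$. The series
\[
s=u_+-G_+x=-(G_+x)_--(G_-x)_+
\]
has finite support, and $\Theta u=Q(u_+)=x+Qs$. Since $Qv=0$, we get
\[
w(u,v)=\langle x,v\rangle-\langle s,Qv\rangle=b(x,y),
\]
as required.
\end{proof}

Over the complex numbers the conclusion becomes topological.

\begin{corollary}\label{corollary topological}
In Setup~\ref{setup}, let $\FF=\CC$ and assume that $\widehat R$ has an NCCR. Then:
\begin{enumerate}
\item if $a$ and $d$ are even, the intersection form on $H^d(Y,\RR)$ has signature zero;
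\item the stringy $E$-function of $\Spec R$ is a rational function of $q=uv$ with no pole at $q=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{proposition hilbert}, $\K(Y)_\QQ$ is the cokernel of a square matrix over $\QQ[t^{\pm1}]$ with non-zero determinant. It is thus finite-dimensional, and so are the rational Chow groups of $Y$. A smooth complex projective variety with finite-dimensional rational Chow groups has rational Chow motive a sum of Lefschetz motives~\cite{Kimura}. In particular $H^*(Y,\QQ)$ is spanned by algebraic classes, and (1) follows from Theorem~\ref{theorem signature}.

For (2), it follows that $E(Y;u,v)=p(q)$ for a polynomial $p$, and
\[
E_{\mathrm{st}}=p(q)\,\frac{q^a(q-1)}{q^a-1}.
\]
If $a$ is odd there is nothing to prove. If $a$ is even we need $p(-1)=0$. For odd $d$ this holds by Poincar\'e duality. For even $d$, the Hodge index theorem identifies $p(-1)$ with the signature, and we use~(1).
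\end{proof}

\section{Counting summands}

This section proves the second part of Theorem~\ref{key grassmannian}, by comparing two estimates for the number $N$ of summands of a graded NCCR.

\begin{theorem}\label{theorem coprime}
For $2\le k\le n-2$, the ring $R_{k,n}$ has a non-negatively graded NCCR if and only if $\gcd(k,n)=1$.
\end{theorem}

\begin{proof}
If $\gcd(k,n)=1$, then Doyle gives an NCCR $\End(M)$ in which the summands $M_i$ are modules of covariants for $\mathrm{SL}_k$ acting on $k\times n$ matrices~\cite{Doyle}. Give the matrix entries degree $1/k$. Each $\Hom(M_i,M_l)$ is again a module of covariants, so lies in non-negative degrees. Each $M_i$ lies in degrees $\ZZ+\epsilon_i$ for some $0\le\epsilon_i<1$. After shifting $M_i$ by $\epsilon_i$, the degrees in $\End(M)$ are integers greater than $-1$, as required.

Conversely, for $Y=\Gr(k,n)$ we have $a=n$ and $\rk\K(Y)=\binom nk$. If $\gcd(k,n)>1$, then a non-negatively graded NCCR would contradict Propositions~\ref{proposition count} and~\ref{proposition lower} below.
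\end{proof}

\begin{proposition}\label{proposition count}
In Setup~\ref{setup}, a non-negatively graded NCCR satisfies $Na=\rk\K(Y)$.
\end{proposition}

\begin{proof}
The entries of $H$ are power series. The simple modules $S_l$ have resolutions by modules $\Pi_i(-j)$ with $j\ge0$, so the entries of $P$ are polynomials. As $HP=1$, the matrix $P(0)$ is invertible. By Proposition~\ref{proposition hilbert}(\ref{hilbert duality}), $P$ then has degree $a$ with invertible leading coefficient. So $\det P$ has degree $Na$ and non-zero constant term, and the cokernel of $P$ over $\QQ[t^{\pm1}]$ has dimension $Na$. Now apply Proposition~\ref{proposition hilbert}(\ref{hilbert presentation}).
\end{proof}

\begin{proposition}\label{proposition lower}
If $2\le k\le n-2$ and $\gcd(k,n)>1$, then every graded NCCR of $R_{k,n}$ satisfies $Nn>\binom nk$.
\end{proposition}

\begin{proof}
Let $T\subset\mathrm{GL}_n$ be the diagonal torus. I first recall the standard argument that each $E_i$ has a $T$-equivariant structure. We have $\Ext^1(E_i,E_i)=0$, by the proof of Proposition~\ref{proposition hilbert}(\ref{hilbert euler}). Since $T$ is connected, it follows that $g^*E_i\cong E_i$ for all $g\in T$. The pairs consisting of an element $g$ and such an isomorphism form an algebraic group, an extension of $T$ by $\Aut(E_i)$. As $E_i$ is indecomposable, $\Aut(E_i)$ is the product of the scalars and a unipotent group. A maximal torus of the extension therefore maps onto $T$ with kernel $\Gm$, and this map splits.

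The algebra $\Lambda$ is now also graded by the characters of $T$, and finite projective resolutions may be chosen to respect this grading. As in Proposition~\ref{proposition hilbert}(\ref{hilbert presentation}), it follows that $\K^T(Y)$ is spanned by the classes $E_i\otimes L^j\otimes\chi$, for integers $j$ and characters $\chi$.

Let $\zeta=e^{2\pi i/n}$, and take $g=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^n)$. The $T$-fixed points $y_J$ of $Y$ are indexed by the $k$-element subsets $J\subset\{1,\dots,n\}$. A class in $\K^T(Y)$ gives a function of $J$, namely the trace of $g$ on its derived fibre at $y_J$. These functions span the space of all functions of $J$. Indeed, $g$ has distinct eigenvalues, so the skyscraper sheaf at $y_J$ gives a non-zero multiple of the indicator function of $J$.

Write $s(J)$ for the sum of the elements of $J$, so that $g$ acts on the fibre of $L$ at $y_J$ by $\zeta^{-s(J)}$. For $s\in\ZZ/n$, let $m_s$ be the number of subsets with $s(J)\equiv s$. On these subsets the function attached to $L^j\otimes\chi$ is constant, so the $N$ functions attached to the $E_i$ span an $m_s$-dimensional space. Hence
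\[
N\ge m_s\quad\text{for all }s,\qquad\text{while}\qquad\sum_s m_s=\binom nk .
\]

It now suffices to show that the $m_s$ are not all equal. Let $\xi$ be a root of unity of order $e=\gcd(k,n)$. Then $\sum_s m_s\xi^s$ is the coefficient of $x^k$ in
\[
\prod_{i=1}^n(1+\xi^ix)=\big(1-(-x)^e\big)^{n/e},
\]
which is $\pm\binom{n/e}{k/e}$. If the $m_s$ were all equal this sum would vanish, because $\xi\ne1$ and $\xi^n=1$.
\end{proof}

\begin{remark}
The last computation is the evaluation of a Gaussian binomial coefficient at a root of unity, as in the cyclic sieving phenomenon~\cite{RSW}.
\end{remark}

\section{Examples}\label{section examples}

I now apply the obstruction. For the rings of most interest, twisting gives nothing new.

\begin{lemma}\label{lemma twisted}
Every twisted NCCR of $\mathrm{Pf}_{2r,n}$, or of $R_{k,n}$ for $2\le k\le n-2$, is an NCCR.
\end{lemma}

\begin{proof}
Call the ring $S$. It is the ring of invariants of $V=\Hom(\CC^n,\CC^s)$ under a group $\Gamma$, where $(s,\Gamma)$ is $(2r,\mathrm{Sp}_{2r})$ or $(k,\mathrm{SL}_k)$. The surjective maps form an open set $V^\circ$ whose complement has codimension $n-s+1\ge3$. This set is a principal $\Gamma$-bundle over a smooth open subset of $\Spec S$. The bundle is Zariski locally trivial, since $\Gamma$ is special.

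Let $\Lambda$ be a twisted NCCR. It pulls back to an Azumaya algebra on an open subset of $V^\circ$ whose complement in $V$ has codimension at least two. By purity~\cite{Gro}, this open set has the same Brauer group as $V$, namely zero. Restricting along a rational section of the principal bundle, we see that $\Lambda$ is generically a matrix algebra.

Choose a $\Lambda$-stable lattice in the simple module of this matrix algebra, and let $M$ be its reflexive hull. The inclusion $\Lambda\subset\End_S(M)$ is an equality in codimension one, because Azumaya orders are maximal. Both sides are reflexive, so they are equal.
\end{proof}

\begin{example}\label{example grassmannian}
Let $Y=\Gr(k,n)$ over $\FF$ with its Pl\"ucker polarization, where $k$ and $n$ are even and $2\le k\le n-2$. Then $a=n$ and $d=k(n-k)$ are even. The Schubert classes of codimension $d/2$ form a basis of $\mathrm{N}^{d/2}(Y)$. The intersection matrix is the permutation matrix of the involution which takes a partition to its complement in the $k\times(n-k)$ rectangle. So $\salg(Y)$ is the number of self-complementary partitions. This is positive, as the partition with $k/2$ rows of length $n-k$ shows.

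By Theorem~\ref{theorem signature}, the completed local ring at the vertex of the cone has no NCCR. Taking $\FF=\CC$ and using Lemma~\ref{lemma twisted}, we find that $R_{k,n}$ has no twisted NCCR.
\end{example}

A Pfaffian variety has this singularity, with $k=2$, transverse to its largest singular stratum. This gives Theorem~\ref{key pfaffian}.

\begin{theorem}\label{theorem pfaffian}
Let $2\le2r\le n-2$. If $n$ is odd then $\mathrm{Pf}_{2r,n}$ has an NCCR, and if $n$ is even then it has no twisted NCCR.
\end{theorem}

\begin{proof}
The first statement is \cite[Section~6]{SV}. Let $n$ be even. By Lemma~\ref{lemma twisted} it is enough to rule out an NCCR, so suppose that $\Lambda$ is one. Write a skew-symmetric matrix in blocks as
\[
\begin{pmatrix}A&C\\-C^{\mathsf T}&D\end{pmatrix},
\]
where $A$ has size $2r-2$, and $D$ has size $m=n-2r+2$. The blocks $A$ and $C$ are empty if $r=1$. Note that $m$ is even and at least~$4$.

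Where $A$ is invertible we may use coordinates $A$, $C$, and
\[
D'=D+C^{\mathsf T}A^{-1}C .
\]
The matrix $D'$ is skew-symmetric, and the rank of the whole matrix is $2r-2+\rk D'$. This open subset of the Pfaffian variety is thus the product of the space of pairs $(A,C)$ with the cone over $\Gr(2,m)$. Its local ring $S$ at the generic point of $\{D'=0\}$ is the local ring at the vertex of the cone over $\Gr(2,m)$, taken over the field $\FF_0=\CC(A,C)$.

Localizing $\Lambda$ gives an NCCR of $S$. Let $\FF$ be an algebraic closure of~$\FF_0$, so that $S\otimes_{\FF_0}\FF$ is the local ring at the vertex of the same cone over~$\FF$. Extension of scalars preserves reflexivity and depth. It also preserves finite global dimension, because the quotient of the algebra by its radical remains semisimple in characteristic zero, and still has finite projective dimension. So $S\otimes_{\FF_0}\FF$ has an NCCR, and therefore so does its completion. This contradicts Example~\ref{example grassmannian}.
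\end{proof}

\begin{example}
Let $Y=E_6/P_1$ be the Cayley plane in its minimal embedding, for which $d=16$ and $a=12$. Its cohomology is spanned by Schubert classes, and its even Betti numbers are
\[
1,1,1,1,2,2,2,2,3,2,2,2,2,1,1,1,1 .
\]
By the Hodge index theorem the signature is their alternating sum, which is~$3$. By Theorem~\ref{key signature}, the closure of the highest weight orbit in the $27$-dimensional representation of $E_6$ has no NCCR.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG}
M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{97} (1960), 1--24.

\bibitem{BL}
L.~Borisov and A.~Libgober, \emph{Stringy $E$-functions of Pfaffian--Grassmannian double mirrors}, Algebr.\ Geom.\ \textbf{6} (2019).

\bibitem{BLV}R.-O.~Buchweitz, G.~Leuschke, and M.~Van den Bergh, \emph{Non-commutative desingularization of determinantal varieties, II: arbitrary minors}, Int.\ Math.\ Res.\ Not.\ (2016).

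\bibitem{Dao}
H.~Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv.\ Math.\ \textbf{224} (2010), 1021--1030.

\bibitem{DeDeyn}
T.~De Deyn, \emph{A note on affine cones over Grassmannians and their stringy $E$-functions}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{151} (2023).

\bibitem{Doyle}
B.~Doyle, \emph{Homological projective duality for the Pl\"ucker embedding of the Grassmannian}, arXiv:2110.10195.

\bibitem{Gro}
A.~Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{Iyama}
O.~Iyama, \emph{Auslander correspondence}, Adv.\ Math.\ \textbf{210} (2007), 51--82.

\bibitem{KMV}
B.~Keller, D.~Murfet, and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos.\ Math.\ \textbf{147} (2011), 591--612.

\bibitem{Kimura}
S.~Kimura, \emph{Surjectivity of the cycle map for Chow motives}, in Motives and algebraic cycles, Fields Inst.\ Commun.\ \textbf{56}, Amer.\ Math.\ Soc., 2009.

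\bibitem{Kuz}
A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math.\ \textbf{13} (2008), 661--696.

\bibitem{Milnor}
J.~Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem{MM}
H.~Minamoto and I.~Mori, \emph{The structure of AS-Gorenstein algebras}, Adv.\ Math.\ \textbf{226} (2011), 4061--4095.

\bibitem{MPSW}
W.~F.~Moore, G.~Piepmeyer, S.~Spiroff, and M.~E.~Walker, \emph{Hochster's theta invariant and the Hodge--Riemann bilinear relations}, Adv.\ Math.\ \textbf{226} (2011), 1692--1714.

\bibitem{RSW}
V.~Reiner, D.~Stanton, and D.~White, \emph{The cyclic sieving phenomenon}, J.\ Combin.\ Theory Ser.~A \textbf{108} (2004), 17--50.

\bibitem{RS}
J.~V.~Rennemo and E.~Segal, \emph{Hori-mological projective duality}, Duke Math.\ J.\ \textbf{168} (2019), 2127--2205.

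\bibitem{SV}
\v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent.\ Math.\ \textbf{210} (2017), 3--67.

\bibitem{VdB}
M.~Van den Bergh, \emph{Non-commutative crepant resolutions}, in The legacy of Niels Henrik Abel, Springer, 2004, 749--770.

\end{thebibliography}
\end{document}
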